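\documentclass[twoside,a4paper,10pt]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{thmA}{Theorems \ref{thm:main} and \ref{thm:unique}, and Corollary \ref{cor:tensor}}
\newtheorem*{thmB}{Theorem \ref{thm:koszul}}
\newtheorem*{thmC}{Theorem \ref{thm:strict}}
\newtheorem*{thmD}{Theorem \ref{thm:higher} and Corollary \ref{cor:allk}}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\Linf}{\mathscr{L}_\infty}
\newcommand{\Ainf}{\mathscr{A}_\infty}
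\newcommand{\B}{\mathrm{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\alg}{\text{-}\mathsf{alg}}
\newcommand{\cog}{\text{-}\mathsf{cog}}
\newcommand{\Lalg}{\infty\text{-}\Linf\alg}
\newcommand{\ito}{\rightsquigarrow}
\newcommand{\ash}{\text{\textexclamdown}}

\title{Coherent functoriality of homotopy Lie algebra structures on tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M70; Secondary 18N60, 17B55.}
\keywords{Operads, homotopy Lie algebras, convolution algebras, infinity-morphisms, homotopy coherence.}

\begin{document}

\begin{abstract}
An operadic twisting morphism induces homotopy Lie algebra structures on tensor products of algebras and on mapping spaces from coalgebras to algebras. We determine how functorial they are for $\infty$-morphisms in both arguments. The construction always extends to a homotopy coherent bifunctor on homotopy algebras, which is given by closed formulas and is essentially unique. The two one-sided functors of Robert-Nicoud and Wierstra commute up to homotopy if and only if the twisting morphism is Koszul. A strict bifunctor, of any form, exists if and only if it is gauge trivial. For binary Koszul operads, the coherence homotopies are non-zero in every dimension.
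\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Deformation problems in characteristic zero are governed by homotopy Lie algebras, or $\Linf$-algebras, and many of these are assembled from two objects of Koszul dual types. The main theorem of Robert-Nicoud \cite{RN} gives a general construction. A morphism of operads $\Psi:\cQ\to\cP$, with $\cQ$ finite dimensional in each arity, induces a morphism of operads
\[
\mathsf{M}_\Psi:\Linf\longrightarrow\cP\otimes\cQ^!_\infty\ ,
\]
where $\cQ^!_\infty$ is the cobar construction of the linear dual of $\cQ$. Thus the tensor product of a $\cP$-algebra and a $\cQ^!_\infty$-algebra is an $\Linf$-algebra. More generally, any twisting morphism $\alpha:\cC\to\cP$ makes the linear maps from a $\cC$-coalgebra $D$ to a $\cP$-algebra $A$ into an $\Linf$-algebra $\hom^\alpha(D,A)$, the \emph{convolution algebra} \cite{RN,Wie}. Homotopy algebras are compared by means of $\infty$-morphisms, and this raises two problems.
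\begin{enumerate}
\item Can the construction accept homotopy algebras and $\infty$-morphisms in both arguments, in a way that respects composition up to coherent homotopies?
\item What is the best possible statement of this kind? Which hypotheses on $\alpha$ are needed, and when can the homotopies be dispensed with?
\end{enumerate}

The following was known. For binary quadratic operads, \cite[Sect. 4.3]{RN} allows $\infty$-morphisms of $\cQ^!_\infty$-algebras, while the $\cP$-algebras and their morphisms remain strict. For any $\alpha$, Robert-Nicoud and Wierstra \cite{RNW1} constructed two functors $\hom_\ell$ and $\hom_r$, each accepting $\infty$-morphisms in one argument, and gave an example in which they do not commute. They then proved that the two commute up to homotopy if $\alpha$ is Koszul, which yields a bifunctor between homotopy categories \cite[Thm. 3.6]{RNW2}. They left open whether this hypothesis can be weakened \cite[Rem. 3.7]{RNW2}. For $\Ainf$-algebras, Laplante-Anfossi and Mazuir \cite{LAM} showed that no universal formula for the tensor product of $\infty$-morphisms is strictly compatible with composition, and Ornaghi \cite{Orn} obtained a tensor product of $\Ainf$-categories that is functorial up to homotopy.

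\medskip

Our first result solves the first problem. Let $\cP_\infty$ be $\Omega\B\cP$ or, if $\cP$ is Koszul, its Koszul resolution.

\begin{thmA}
For every $\Psi$, the morphism $\mathsf{M}_\Psi$ has an explicit lift $\Linf\to\cP_\infty\otimes\cQ^!_\infty$, and the bifunctor of \cite{RN} extends to a homotopy coherent functor
\[
\infty\text{-}\cP_\infty\alg\times\infty\text{-}\cQ^!_\infty\alg\longrightarrow\Lalg
\]
whose homotopies are all given by one closed formula. Among functors of $\infty$-categories inverting $\infty$-quasi-isomorphisms, the extension is unique up to a contractible space of choices. The same holds for the convolution algebras of an arbitrary twisting morphism.
\end{thmA}

The tools used for this theorem are classical: rectification \cite{LV,Val}, homotopy transfer \cite{Ber}, the splitting of a contractible factor from an $\Linf$-algebra \cite{Kon}, and the transfer of diagrams along deformation retractions \cite{BV,Vogt,CP}. Compare also \cite{RNW2,Orn}. The other three results answer the second problem. The first of them settles the question of Robert-Nicoud and Wierstra.

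\begin{thmB}
The functors $\hom^\alpha_\ell$ and $\hom^\alpha_r$ have a common coherent extension if and only if they commute up to homotopy, if and only if $\alpha$ is Koszul.
\end{thmB}

The negative results of \cite{RNW1,LAM} concern functors given by formulas of a prescribed shape. The next theorem makes no such assumption.

\begin{thmC}
The bifunctor $\hom^\alpha$ extends in some way to a strict bifunctor on $\infty$-morphisms in both arguments if and only if $\alpha$ is gauge equivalent to zero.
\end{thmC}

For a morphism $\Psi$ of operads with zero differentials, this happens only if $\Psi$ vanishes in all arities $n\geq2$. Finally, the hierarchy of homotopies cannot be cut off at any stage.

\begin{thmD}
Let $\cP$ be a non-trivial, finitely generated binary Koszul operad concentrated in degree $0$. In every coherent extension of the two one-sided tensor products of $\cP$-algebras and $\cP^!$-algebras, and for every $k\geq1$, some $k$-dimensional homotopy has non-zero integral.
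\end{thmD}

As in \cite{RNW1,RNW2}, our operads are reduced. We do not treat operations of arity $0$ or $1$, nor symmetric operads in positive characteristic.

\subsection*{Structure of the paper}

Section \ref{sect:rec} collects the constructions that we need. The coherent bifunctor is built in Section \ref{sect:coh}. Section \ref{sect:koszul} contains the characterization of Koszul morphisms, and Section \ref{sect:strict} that of strict bifunctors; both rest on the same pair of $\infty$-morphisms. Section \ref{sect:higher} shows that the higher homotopies do not vanish. In each section we treat mapping spaces first and then explain the dual case of tensor products. Examples and non-symmetric operads are discussed in Section \ref{sect:ex}.

\subsection*{Notation and conventions}

The ground field $\K$ has characteristic $0$. We use $\mathbb{Z}$-graded chain complexes, the Koszul sign rule, and the notation of \cite{LV}. The differential of a complex of linear maps is $\partial$. Operads and cooperads are differential graded and \emph{reduced}: they are $0$ in arity $0$ and $\K$ in arity $1$. Coalgebras are conilpotent. An algebra or coalgebra is \emph{trivial} if its operations of arity at least $2$ vanish.

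Our $\Linf$-algebras are shifted, so that their brackets are symmetric of degree $-1$ and their Maurer--Cartan elements have degree $0$. Accordingly we put $\cQ^!_\infty\coloneqq\Omega(\cQ^\vee)=(\B\cQ)^\vee$. These conventions differ from those of \cite{RN} by suspensions only.

\section{Recollection on convolution algebras}\label{sect:rec}

Here we fix notation and recall the known results on which the paper relies. The one-sided functors are described through their universal property, which spares us most sign computations later on.

\subsection{Twisting morphisms and $\infty$-morphisms}

Let $\alpha:\cC\to\cP$ be a twisting morphism, $D$ a $\cC$-coalgebra and $A$ a $\cP$-algebra. Let $\Tw_\alpha(D,A)$ be the set of degree $0$ maps $x:D\to A$ with $\partial x+\gamma_A(\alpha\circ x)\Delta_D=0$. By \cite[Prop. 11.3.1]{LV},
\begin{equation}\label{eq:rosetta}
\hom_{\cP\alg}(\Omega_\alpha D,A)\cong\Tw_\alpha(D,A)\cong\hom_{\cC\cog}(D,\B_\alpha A)\ .
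\end{equation}
The \emph{Koszul complex} $K_\alpha=\cP\circ_\alpha\cC$ is the dg $\Sy$-module with $K_\alpha(V)=\Omega_\alpha\B_\alpha V$ for every trivial algebra $V$. The morphism $\alpha$ is \emph{Koszul} if $K_\alpha(n)$ is acyclic for all $n\geq2$. The universal morphism $\pi:\B\cP\to\cP$ is Koszul, and for a quadratic operad, $\kappa:\cP^{\ash}\to\cP$ is Koszul exactly when $\cP$ is \cite[Sect. 6.6, 7.4]{LV}.

Following \cite{RNW1}, an \emph{$\infty_\alpha$-morphism} $\psi:A\ito A'$ of algebras is a morphism $\B_\alpha A\to\B_\alpha A'$, and an $\infty_\alpha$-morphism $\varphi:D'\ito D$ of coalgebras is a morphism $\Omega_\alpha D'\to\Omega_\alpha D$. We obtain categories $\infty_\alpha\text{-}\cP\alg$ and $\infty_\alpha\text{-}\cC\cog$. The linear parts $\psi_1$ and $\varphi_1$ are chain maps. If $\psi_1$ is invertible, then so is $\psi$. If $\psi_1$ is a quasi-isomorphism, $\psi$ is an \emph{$\infty$-quasi-isomorphism}. For the universal morphism $\iota:\cC\to\Omega\cC$ we get the usual $\infty$-morphisms of $\Omega\cC$-algebras, and we drop the index. The bar construction $\B\g$ of an $\Linf$-algebra is its reduced Chevalley--Eilenberg complex. The functor $\B$ sends $\infty$-quasi-isomorphisms to quasi-isomorphisms.

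\subsection{The two one-sided functors}

Sending the $n$-ary bracket to $\alpha(n)$ defines a morphism of operads $\Linf\to\hom(\cC,\cP)$, and hence the $\Linf$-algebra $\hom^\alpha(D,A)$ \cite{RN,Wie}. For every cocommutative coalgebra $E$ we have
\begin{equation}\label{eq:yoneda}
\hom_{\mathsf{cog}}\big(E,\B\hom^\alpha(D,A)\big)\cong\Tw_\alpha(E\otimes D,A)\cong\Tw_\alpha(D,\hom(E,A))\ ,
\end{equation}
since all three sets consist of the maps $E\otimes D\to A$ solving the same Maurer--Cartan equation. By \eqref{eq:rosetta}, the second set is functorial in the coalgebra $\B_\alpha A$ and the third one in the algebra $\Omega_\alpha D$. The Yoneda lemma therefore gives the two functors of \cite[Sect. 5]{RNW1},
\[
\hom_r:(\cC\cog)^\op\times\infty_\alpha\text{-}\cP\alg\to\Lalg\ ,\qquad
\hom_\ell:(\infty_\alpha\text{-}\cC\cog)^\op\times\cP\alg\to\Lalg\ .
\]
Both extend the strict bifunctor $\hom^\alpha$. The linear part of $\hom_r(\varphi,\psi)$ or $\hom_\ell(\varphi,\psi)$ is $\hom(\varphi_1,\psi_1)$.

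Two choices of $E$ will be useful. First, take $E=\B\hom^\alpha(D,A)$. Its identity corresponds to a morphism of algebras $\Omega_\alpha D\to\hom(E,A)$, whose transpose is a chain map
\begin{equation}\label{eq:ev}
\ev:\B\hom^\alpha(D,A)\longrightarrow\hom(\Omega_\alpha D,A)\ ,\qquad\text{with}\quad\ev\big(\hom_\ell(\varphi,f)m\big)=f\,\ev(m)\,\varphi\ .
\end{equation}
Second, let $E$ be the coalgebra with basis $\xi_1,\xi_2,\ldots$ dual to $t,t^2,\ldots\in t\K[[t]]$. A morphism $E\to\B\g$ is a \emph{formal Maurer--Cartan element} $x=\sum_{n\geq1}t^nx_n$ of $\g$. An $\infty$-morphism $f$ sends it to $\sum_n\frac1{n!}f_n(x,\ldots,x)$.

\subsection{Rectification}

Let $\beta:\cC'\to\cP$ be a twisting morphism. The \emph{rectification} of an $\Omega\cC'$-algebra $A$ is the $\cP$-algebra
\[
LA\coloneqq\Omega_\beta\B_\iota A=\big(K_\beta(A),d_0+d_2\big)\ .
\]
Here $d_0$ comes from the differentials of $K_\beta$ and $A$, while $d_2$ comes from the operations of $A$ and lowers the number of tensor factors. The functor $L$ turns $\infty$-morphisms into strict morphisms. If $A$ is a $\cP$-algebra, then $\B_\iota A=\B_\beta A$. So \eqref{eq:rosetta} provides a unit $\nu_A:A\ito LA$, natural for $\infty$-morphisms, whose linear part is the inclusion $i:A\to LA$. For a $\cP$-algebra it also provides a strict counit $c_A:LA\to A$, natural for strict morphisms, with $c_A\nu_A=1$.

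A \emph{contraction} $(i,p,h)$ consists of chain maps $i,p$ and a homotopy $h$ with $pi=1$, $dh+hd=1-ip$, $ph=0$, $hi=0$ and $h^2=0$.

\begin{lemma}\label{lem:contr}
If $\beta$ is Koszul, there is a contraction $(i,p,h)$ of $LA$ onto $A$ given by universal formulas in the operations of $A$. If moreover $\Omega\cC'\to\cP$ is surjective, it can be chosen so that $p=c_A$ for every $\cP$-algebra $A$.
\end{lemma}

\begin{proof}
For $n\geq2$, choose a graded $\Sy_n$-stable complement $Y(n)$ to the cycles in $K_\beta(n)$. Let $h_0$ vanish on $Y$ and in arity $1$, and be the inverse of $d|_Y$ on the cycles. Let $p_0$ be the projection onto arity $1$. Then $(i,p_0,h_0)$ is a contraction of $(K_\beta(A),d_0)$ onto $A$. Since $d_2i=0$, the perturbation lemma gives the contraction
\[
i\ ,\qquad p=p_0(1+d_2h_0)^{-1}\ ,\qquad h=h_0(1+d_2h_0)^{-1}
\]
of $LA$ onto $A$. The series are finite on each element.

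Let $K^+$ be the kernel of the projection $\cP\circ\cC'\to\cP$ induced by the counit of $\cC'$. For $\mu\in\cP$ and $x\in\cC'$ of arity at least $2$, the boundary of $(\mu;1,\ldots,x,\ldots,1)$ is $\pm\mu\circ_j\beta(x)$ modulo $K^+$. If the image of $\beta$ generates $\cP$, these elements and their permutations span $\cP(n)$ for $n\geq2$. Then the cycles and $K^+(n)$ together span $K_\beta(n)$, and we can choose $Y\subset K^+$. The counit $c_A$ kills $K^+(A)$. Hence $c_Ah=0$, and $c_A=c_A(ip+dh+hd)=p$.
\end{proof}

\subsection{The Homotopy Transfer Theorem}

We use it in the following form.

\begin{theorem}[{\cite[Sect. 1]{Ber}}]\label{thm:htt}
Let $(i,p,h)$ be a contraction of an $\Omega\cC$-algebra $A'$ onto a complex $A$, and let $b$ be the coderivation of $\cC(A')$ encoding the operations. Put $\mathbf{i}=\cC(i)$ and $\mathbf{p}=\cC(p)$, and let $\mathbf{h}$ be the symmetrized tensor product homotopy, which satisfies $\mathbf{p}\mathbf{h}=0$. Set
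\[
i_\infty=(1+\mathbf{h}b)^{-1}\mathbf{i}\ ,\qquad p_\infty=\mathbf{p}(1+b\mathbf{h})^{-1}\ ,\qquad b'=p_\infty b\,\mathbf{i}\ .
\]
Then $b'$ is an $\Omega\cC$-algebra structure on $A$, and $i_\infty,p_\infty$ are $\infty$-morphisms with $p_\infty i_\infty=1$.
\end{theorem}

Suppose that $p$ is a strict morphism for a structure $b_A$ already given on $A$. Then $\mathbf{p}b\mathbf{h}=b_A\mathbf{p}\mathbf{h}=0$, so $b'=b_A$ and $p_\infty$ is the strict morphism $p$.

\subsection{The dual case}\label{subsect:dual}

Suppose that $\cC$ is finite dimensional in each arity, and let $C$ be an algebra over the operad $\cC^\vee$. The elements $\alpha(n)\in\cP(n)\otimes\cC(n)^\vee$ make $A\otimes C$ into an $\Linf$-algebra $A\otimes^\alpha C$. It equals $\hom^\alpha(C^\vee,A)$ if $C$ is finite dimensional and nilpotent.

Every cocommutative coalgebra is a filtered union of finite dimensional ones, so it suffices to apply the Yoneda lemma to finite dimensional $E$. The algebra $E^\vee\otimes C$ is then nilpotent. It is therefore the filtered union of its finite dimensional dg subalgebras $C_0$, and
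\[
\hom_{\mathsf{cog}}\big(E,\B(A\otimes^\alpha C)\big)\cong\operatorname*{colim}_{C_0}\Tw_\alpha(C_0^\vee,A)\cong\operatorname*{colim}_{C_0}\hom_{\cC\cog}(C_0^\vee,\B_\alpha A)\ .
\]
This gives a functor $\otimes_r$ accepting $\infty_\alpha$-morphisms of $\cP$-algebras.

Suppose in addition that $\alpha=v\tau$, where $\tau:\cC\to\cP'$ is a twisting morphism, $\cP'$ is finite dimensional in each arity, and $v:\cP'\to\cP$ is a morphism of operads. Then $A\otimes^\alpha C\cong C\otimes^{\tau^\vee}v^*A$. Exchanging the factors, we get a functor $\otimes_\ell$ accepting $\infty_{\tau^\vee}$-morphisms of $\cC^\vee$-algebras. The setting of \cite{RN} is the case $\tau=\pi:\B\cQ\to\cQ$ and $v=\Psi$. There, $\infty_{\tau^\vee}$-morphisms are the usual $\infty$-morphisms of $\cQ^!_\infty$-algebras, and $\otimes_\ell$ is the bifunctor $\otimes^\Psi$.

\section{The coherent bifunctor}\label{sect:coh}

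This section contains the main construction. After rectifying the algebra, the convolution algebra becomes a strict bifunctor. We show that the result differs from the original convolution algebra by a contractible factor. Rescaling this factor produces all the homotopies at once.

\subsection{Coherent functors}

Let $R_k=\K[t_1,\ldots,t_k,dt_1,\ldots,dt_k]$ be the dg algebra of polynomial forms on the $k$-cube. An \emph{$R_k$-linear $\infty$-morphism} $\g\ito\g'$ is a morphism $R_k\otimes\B\g\to R_k\otimes\B\g'$ of dg coalgebras over $R_k$. Two $\infty$-morphisms are \emph{homotopic} if they are joined by a chain of $R_1$-linear ones. In that case they induce the same map on the homology of the bar constructions. The next definition is Vogt's \cite{Vogt}, with polynomial forms in place of continuous families.

\begin{definition}
A \emph{coherent functor} $X$ from a category $\mathsf{I}$ to $\Lalg$ assigns an $\Linf$-algebra $X(a)$ to each object. To each string $a_0\xrightarrow{f_0}\cdots\xrightarrow{f_k}a_{k+1}$, $k\geq0$, it assigns an $R_k$-linear $\infty$-morphism
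\[
X(f_k,t_k,f_{k-1},\ldots,t_1,f_0):X(a_0)\ito X(a_{k+1})\ .
\]
These satisfy the following conditions.
\begin{enumerate}
\item At $t_j=1$ we obtain $X(\ldots,t_{j+1},f_jf_{j-1},t_{j-1},\ldots)$.
\item At $t_j=0$ we obtain the composite $X(f_k,\ldots,f_j)\,X(f_{j-1},\ldots,f_0)$.
\item Identities can be deleted: $X(\id)=1$, $X(\ldots,s,\id,t,\ldots)=X(\ldots,st,\ldots)$, $X(\id,t,f,\ldots)=X(f,\ldots)$ and $X(\ldots,f,t,\id)=X(\ldots,f)$.
\end{enumerate}
We say that $X$ \emph{extends} a functor $G$ defined on a subcategory if $X(f_k,t_k,\ldots,t_1,f_0)=G(f_k\cdots f_0)$ for all strings in that subcategory.
\end{definition}

\subsection{Transfer of a functor}

\begin{lemma}\label{lem:split}
Let $\eta:\g\ito\e$ and $\epsilon:\e\ito\g$ be $\infty$-morphisms of $\Linf$-algebras with $\epsilon\eta=1$. Let $h$ be a homotopy on $\kk=\ker\epsilon_1$ with $dh+hd=1$ and $h^2=0$. Then there is an explicit $R_1$-linear $\infty$-morphism $H(t):\e\ito\e$ with
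\[
H(1)=1\ ,\qquad H(0)=\eta\epsilon\ ,\qquad H(s)H(t)=H(st)\ ,\qquad\epsilon H(t)=\epsilon\ ,\qquad H(t)\eta=\eta\ .
\]
\end{lemma}

\begin{proof}
Let $\mathrm{pr}:\B\e\to\e$ be the projection. Define linear maps $\B\e\to\kk$ by
\[
\rho=(1-\eta_1\epsilon_1)\,\mathrm{pr}\,(1-\eta\epsilon)\qquad\text{and}\qquad\zeta=dh\rho+h\rho d\ .
\]
Then $\zeta$ is a chain map, that is, an $\infty$-morphism from $\e$ to the trivial $\Linf$-algebra $\kk$. Since $\rho\eta=0$, we have $\zeta\eta=0$. The linear part of $\zeta$ is $(dh+hd)(1-\eta_1\epsilon_1)=1-\eta_1\epsilon_1$. Hence
\[
\Theta=(\epsilon,\zeta):\e\ito\g\times\kk
\]
has an invertible linear part and is an isomorphism. It identifies $\eta$ and $\epsilon$ with the inclusion of and the projection onto $\g$.

The map $t+dt\,h=\partial(th)$ is a chain endomorphism of $R_1\otimes\kk$. The brackets of $\g\times\kk$ involve only $\g$, so $\sigma(t)=1_\g\times(t+dt\,h)$ is a strict $R_1$-linear endomorphism. Since $h^2=0$,
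\[
(s+ds\,h)(t+dt\,h)=st+d(st)\,h\ .
\]
Thus $H(t)=\Theta^{-1}\sigma(t)\Theta$ has all the required properties.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $F:\mathsf{I}\to\Lalg$ be a functor. For each object $a$, let $\eta:X(a)\ito F(a)$ and $\epsilon:F(a)\ito X(a)$ be as in Lemma \ref{lem:split}. Then
\begin{equation}\label{eq:formula}
X(f_k,t_k,\ldots,t_1,f_0)\coloneqq\epsilon\,F(f_k)\,H(t_k)\,F(f_{k-1})\cdots H(t_1)\,F(f_0)\,\eta
\end{equation}
is a coherent functor. Let $G$ be a functor on a subcategory, with $G(a)=X(a)$. If $\epsilon F(f)=G(f)\epsilon$ for all its morphisms $f$, or if $F(f)\eta=\eta G(f)$ for all of them, then $X$ extends $G$.
\end{proposition}

\begin{proof}
Conditions (1) and (2) follow from $H(1)=1$ and $H(0)=\eta\epsilon$. Condition (3) follows from $\epsilon\eta=1$ and the last three identities of Lemma \ref{lem:split}. If $\epsilon F(f)=G(f)\epsilon$, move $\epsilon$ to the right in \eqref{eq:formula}. It absorbs every $H(t_j)$ and finally cancels $\eta$. In the other case, move $\eta$ to the left.
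\end{proof}

\subsection{The main theorem}

From now on we write $\mathsf{D}\coloneqq(\infty_\alpha\text{-}\cC\cog)^\op$.

\begin{theorem}\label{thm:main}
Let $\alpha:\cC\to\cP$ be a twisting morphism.
\begin{enumerate}
\item Let $\beta:\cC'\to\cP$ be a Koszul morphism such that $\cP_\infty\coloneqq\Omega\cC'\to\cP$ is surjective, for example $\beta=\pi$. There are a twisting morphism $\tilde\alpha:\cC\to\cP_\infty$ lifting $\alpha$ and a coherent functor
\[
X:\mathsf{D}\times\infty\text{-}\cP_\infty\alg\longrightarrow\Lalg\ ,\qquad X(D,A)=\hom^{\tilde\alpha}(D,A)\ ,
\]
which extends both $\hom^\alpha_\ell$ and the strict bifunctor $\hom^{\tilde\alpha}$.
\item If $\alpha$ is Koszul, there is a coherent functor $X:\mathsf{D}\times\infty_\alpha\text{-}\cP\alg\to\Lalg$ which extends both $\hom^\alpha_\ell$ and $\hom^\alpha_r$.
\end{enumerate}
In both cases $X$ is given by \eqref{eq:formula}, and the linear part of $X(\varphi,\psi)$ is $\hom(\varphi_1,\psi_1)$.
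\end{theorem}

\begin{proof}
In case (2), put $\beta=\alpha$. Since $L\psi$ is always strict, the formulas
\begin{equation}\label{eq:F}
F(D,A)\coloneqq\hom^\alpha(D,LA)\ ,\qquad F(\varphi,\psi)\coloneqq\hom_\ell(\varphi,L\psi)
\end{equation}
define a functor. We apply Proposition \ref{prop:transfer} to it.

(1) Regard $LA$ as an $\Omega\cC$-algebra through $\alpha$. Transfer this structure along the contraction of Lemma \ref{lem:contr}, chosen so that $p=c_A$ on $\cP$-algebras. We obtain an $\Omega\cC$-algebra $\tilde A$ with underlying complex $A$, together with $i_\infty$ and $p_\infty$. All of these are natural for strict morphisms.

The operations of $\tilde A$ are finite sums of composites of $i$, $p_0$, $h_0$, $d_2$ and the operations of the free $\cP$-algebra $LA$. Each of these acts through maps of $\Sy$-modules and operations of $A$. So the structure of $\tilde A$ is given by a map $\tilde\alpha:\cC\to\cP_\infty$ independent of $A$. Taking $A$ free shows that $\tilde\alpha$ is a twisting morphism. If $A$ is a $\cP$-algebra, then $p=c_A$ is strict, so that $\tilde A=A$ and $p_\infty=c_A$. Taking $A$ to be a free $\cP$-algebra shows that $\tilde\alpha$ lifts $\alpha$.

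Using $\iota:\cC\to\Omega\cC$, put
\[
X(D,A)=\hom^\iota(D,\tilde A)=\hom^{\tilde\alpha}(D,A)\ ,\qquad\eta=\hom^\iota_r(1,i_\infty)\ ,\qquad\epsilon=\hom^\iota_r(1,p_\infty)\ .
\]
Then $\epsilon\eta=1$, and composition with $h$ contracts $\ker\epsilon_1=\hom(D,\ker p)$ as required. For a morphism $f:A\to A'$ of $\cP$-algebras,
\begin{equation}\label{eq:left}
\epsilon F(\varphi,f)=\hom_\ell(\varphi,c_{A'}Lf)=\hom_\ell(\varphi,fc_A)=\hom_\ell(\varphi,f)\,\epsilon\ .
\end{equation}
If $g$ is a strict morphism of coalgebras and $f$ is a strict morphism of $\cP_\infty$-algebras, the naturality of $p_\infty$ gives $\epsilon F(g,f)=\hom^{\tilde\alpha}(g,f)\epsilon$. Hence $X$ extends both functors.

(2) Put $X(D,A)=\hom^\alpha(D,A)$, $\eta=\hom_r(1,\nu_A)$ and $\epsilon=\hom^\alpha(1,c_A)$. Then $\epsilon\eta=1$. The homotopy $(1-ic_A)h$ contracts $\ker c_A$, and its square is zero because $hi=0$ and $h^2=0$. Equation \eqref{eq:left} holds as before. For a strict morphism $g$ of coalgebras and $\psi:A\ito A'$,
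\[
F(g,\psi)\eta=\hom_r(g,L\psi\,\nu_A)=\hom_r(g,\nu_{A'}\psi)=\eta\hom_r(g,\psi)\ .
\]
Hence $X$ extends $\hom_\ell$ and $\hom_r$.

The claim on linear parts follows from $L\psi\,i=i\psi_1$.
\end{proof}

\begin{remark}
In case (2), the formula $\epsilon F(1,\psi)H(t)F(\varphi,1)\eta$ is an explicit homotopy between $\hom_r(1,\psi)\hom_\ell(\varphi,1)$ and $\hom_\ell(\varphi,1)\hom_r(1,\psi)$. This recovers \cite[Thm. 3.6]{RNW2}.
\end{remark}

\subsection{Uniqueness}

Let $\beta$ be Koszul. Let $\mathsf{A}$ be $\infty_\beta\text{-}\cP\alg$ or, in the situation of Theorem \ref{thm:main}(1), $\infty\text{-}\cP_\infty\alg$. Let $\mathsf{A}_0=\cP\alg\subset\mathsf{A}$, and let $[1]$ be the category $0\to1$. First, every coherent extension is linked to the strict functor \eqref{eq:F}.

\begin{lemma}\label{lem:compare}
Let $X$ be a coherent functor on $\mathsf{D}\times\mathsf{A}$ extending $\hom_\ell$. There is a coherent functor $X^+$ on $\mathsf{D}\times\mathsf{A}\times[1]$ which equals $X$ at level $0$, extends $F$ at level $1$, and sends the arrow $0\to1$ at $(D,A)$ to $X(1,\nu_A)$. If $A$ is a $\cP$-algebra, then $\hom^\alpha(1,c_A)X(1,\nu_A)$ is homotopic to the identity.
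\end{lemma}

\begin{proof}
The natural transformation $\nu$ is a functor $\mathsf{A}\times[1]\to\mathsf{A}$ which is the identity at level $0$ and $L$ at level $1$. Precompose $X$ with it, and note that $L$ takes values in $\mathsf{A}_0$. The last claim follows from $c_A\nu_A=1$.
\end{proof}

The sharp form of uniqueness is best expressed with quasi-categories. We identify categories with their nerves, in a suitable universe. Let $\lambda:\Lalg\to\mathcal{E}$ be a functor to a quasi-category which sends $\infty$-quasi-isomorphisms to equivalences, for instance the localization functor.

\begin{theorem}\label{thm:unique}
Consider the functors $\mathsf{D}\times\mathsf{A}\to\mathcal{E}$ which send $(1,\psi)$ to an equivalence whenever $\psi$ is an $\infty$-quasi-isomorphism. Those which extend $\lambda\hom_\ell$ form a contractible Kan complex. If $\beta=\alpha$ and $\mathsf{A}=\infty_\alpha\text{-}\cP\alg$, so do those which extend both $\lambda\hom_\ell$ and $\lambda\hom_r$.
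\end{theorem}

\begin{proof}
Write $\Fun'$ for the full subcategories of functors inverting $\infty$-quasi-isomorphisms. Consider the restriction functor
\[
\mathrm{res}:\Fun'(\mathsf{A},\mathcal{E})\longrightarrow\Fun'(\mathsf{A}_0,\mathcal{E})\ .
\]
It is an isofibration, because $\mathsf{A}_0\to\mathsf{A}$ is a monomorphism \cite[Sect. 3.6]{Cis} and the two subcategories are closed under equivalences. By Lemma \ref{lem:contr}, all $\nu_A$ and $c_A$ are $\infty$-quasi-isomorphisms. So $L$ preserves $\infty$-quasi-isomorphisms, and precomposition with $L$ is an inverse equivalence to $\mathrm{res}$. Therefore $\mathrm{res}$ is a trivial Kan fibration.

The functors in question are the lifts of $\lambda\hom_\ell:\mathsf{D}\to\Fun'(\mathsf{A}_0,\mathcal{E})$ along $\mathrm{res}$. In the second statement, the lift is prescribed on the subcategory $(\cC\cog)^\op\subset\mathsf{D}$. In both cases the space of lifts along a trivial Kan fibration is a contractible Kan complex.
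\end{proof}

\subsection{The dual case}

The proofs above use only two facts about the convolution algebra: the existence of the one-sided functors with the stated linear parts, and the fact that its underlying complex is a dg functor of $A$. By Section \ref{subsect:dual}, both hold for $A\otimes^\alpha C$. So all results of this section hold for tensor products, with $\mathsf{D}$ replaced by $\infty_{\tau^\vee}\text{-}\cC^\vee\alg$, and with $\tau=\alpha$ when both one-sided functors are to be extended. Taking $\alpha=\Psi\pi$ gives the following.

\begin{corollary}\label{cor:tensor}
Let $\Psi:\cQ\to\cP$ be a morphism of dg operads with $\cQ$ finite dimensional in each arity, and let $\cP_\infty$ be as in Theorem \ref{thm:main}(1). Then $\tilde\alpha$ defines a lift $\Linf\to\cP_\infty\otimes\cQ^!_\infty$ of $\mathsf{M}_\Psi$. The resulting tensor product extends to a coherent functor
\[
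\infty\text{-}\cP_\infty\alg\times\infty\text{-}\cQ^!_\infty\alg\longrightarrow\Lalg
\]
which extends $\otimes^\Psi$. As a functor of $\infty$-categories, such an extension is unique in the sense of Theorem \ref{thm:unique}.
\end{corollary}

\section{A characterization of Koszul morphisms}\label{sect:koszul}

We now prove the converse of Theorem \ref{thm:main}(2). It is enough to test commutation on the unit and the counit of the bar--cobar adjunction, evaluated on trivial objects.

\subsection{The test morphisms}\label{subsect:test}

For use in the next section, we allow two arbitrary twisting morphisms $\beta:\cC'\to\cP$ and $\tau:\cC\to\cP'$. Let $V$ be a finite dimensional vector space in degree $0$, regarded both as a trivial algebra and as a trivial coalgebra. Put
\[
D_V\coloneqq\B_\tau\Omega_\tau V\qquad\text{and}\qquad A_V\coloneqq\Omega_\beta\B_\beta V\ .
\]
The counit $\Omega_\tau D_V\to\Omega_\tau V$ is an $\infty_\tau$-morphism $\varphi_V:D_V\ito V$. The unit is an $\infty_\beta$-morphism $\psi_V:V\ito A_V$. The projection $\cP'(V)\to V$ and the inclusion $V\to\cC'(V)$ induce strict morphisms
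\[
q:D_V\longrightarrow\cC(V)\qquad\text{and}\qquad j:\cP(V)\longrightarrow A_V\ ,
\]
where $\cC(V)$ is the cofree dg coalgebra and $\cP(V)$ the free dg algebra. The map $q$ is surjective and $j$ is injective. All of this is natural in $V$.

All these objects are graded by \emph{weight}, the number of factors $V$, and all the maps preserve it. In each object the part of weight $1$ is $V$. We write $e$ for any map between two of them which is the identity in weight $1$ and zero in the other weights. The maps $e:V\to D_V$ and $e:A_V\to V$ are strict morphisms, and
\begin{equation}\label{eq:triangle}
\varphi_Ve=1\ ,\qquad e\psi_V=1\ .
\end{equation}
Finally, $\hom^\alpha(V,V)$ is trivial with zero differential, so $t\,\id$ is a formal Maurer--Cartan element of it.

\subsection{The criterion}

\begin{theorem}\label{thm:koszul}
For a twisting morphism $\alpha$, the following are equivalent.
\begin{enumerate}
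\item The morphism $\alpha$ is Koszul.
\item A coherent functor on $\mathsf{D}\times\infty_\alpha\text{-}\cP\alg$ extends both $\hom_\ell$ and $\hom_r$.
\item A functor from this category to the $\infty$-categorical localization of $\Lalg$ at the $\infty$-quasi-isomorphisms extends both of them.
\item For all $\infty_\alpha$-morphisms $\varphi$ and $\psi$, the composites $\hom_\ell(\varphi,1)\hom_r(1,\psi)$ and $\hom_r(1,\psi)\hom_\ell(\varphi,1)$ are homotopic.
\item For all $\varphi$ and $\psi$, these composites induce the same map on the homology of the bar constructions.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems \ref{thm:main} and \ref{thm:unique} show that (1) implies (2) and (3). Under (2), both composites are homotopic to $X(\varphi,\psi)$, which gives (4). Clearly (4) implies (5). So does (3), because the homology of the bar construction factors through the localization.

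Assume (5). We show by induction on $n\geq2$ that $K_\alpha(n)$ is acyclic. Take $\beta=\tau=\alpha$ and $\dim V=n$ in Section \ref{subsect:test}, and apply both composites to $t\,\id$. This gives two formal Maurer--Cartan elements of $\hom^\alpha(D_V,A_V)$, that is, two morphisms of algebras $\Omega_\alpha D_V\to A_V[[t]]$. Write $t^{\mathrm{wt}}$ for multiplication by $t^m$ in weight $m$.

Since the coalgebra $V$ is trivial, $\hom_r(1,\psi_V)$ sends $t\,\id$ to $te$. This corresponds to the morphism of algebras $t^{\mathrm{wt}}j$ on $\Omega_\alpha V=\cP(V)$. So the first composite gives $t^{\mathrm{wt}}j\varphi_V$. Since the algebra $V$ is trivial, $\hom_\ell(\varphi_V,1)$ sends $t\,\id$ to $te$. This corresponds to the morphism of coalgebras $t^{\mathrm{wt}}q$ to $\B_\alpha V=\cC(V)$. So the second composite gives $t^{\mathrm{wt}}\Omega_\alpha q$.

The element $t\,\id$ maps $\xi_n$ to a cycle of $\B\hom^\alpha(V,V)$. By (5), the images of this cycle under the two composites are homologous. The chain map \eqref{eq:ev} sends these images to the coefficients of $t^n$ in the two morphisms just computed. Hence
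\begin{equation}\label{eq:twomaps}
j\varphi_V\quad\text{and}\quad\Omega_\alpha q\quad\text{induce the same map on homology in weight }n\ .
\end{equation}

Let $Z$ be the weight $n$ part of $\Omega_\alpha D_V=L(\cP(V))=(K_\alpha(\cP(V)),d_0+d_2)$. Write $Z=Z_1\oplus\cdots\oplus Z_n$ according to the number of tensor factors $\cP(V)$. The differential $d_0$ preserves this number and $d_2$ lowers it. The subcomplex $Z_1$ is the weight $n$ part of $\cP(V)$, and $\varphi_V$ is a retraction onto it. The map $\Omega_\alpha q$ is the projection onto
\[
Z_n=K_\alpha(n)\otimes_{\Sy_n}V^{\otimes n}\ ,
\]
which is the weight $n$ part of $A_V$. By induction, $(Z_m,d_0)$ is acyclic for $1<m<n$. Therefore the restriction
\[
\Omega_\alpha q:\ Z\cap\ker\varphi_V\cong Z/Z_1\longrightarrow Z_n
\]
is a quasi-isomorphism. By \eqref{eq:twomaps} it is also zero on homology. So $Z_n$ is acyclic, and so is its multilinear summand $K_\alpha(n)$.
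\end{proof}

\subsection{The dual case}\label{subsect:dualtest}

Suppose that $\cC$ and $\cP'$ are finite dimensional in each arity. Let $C_V$ be the weight-wise dual of $D_V$, a $\cC^\vee$-algebra. Then $\varphi_V$ transposes to an $\infty_{\tau^\vee}$-morphism $V^\vee\ito C_V$. The algebra $A_V\otimes^\alpha C_V$ is the subalgebra of $\hom^\alpha(D_V,A_V)$ of maps vanishing in all but finitely many weights. For $\beta=\tau=\alpha$, the two composites for tensor products, followed by this inclusion, are the two composites used above. So Theorem \ref{thm:koszul} also holds for $\otimes_\ell$ and $\otimes_r$.

\section{Strict bifunctors}\label{sect:strict}

The example of \cite[Sect. 6]{RNW1} leaves open the possibility that other choices on $\infty$-morphisms give a strict bifunctor. We determine when this happens. The answer does not depend on the notions of $\infty$-morphism used in the two arguments.

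\subsection{Gauge trivial twisting morphisms}

\begin{definition}
A twisting morphism $\alpha:\cC\to\cP$ is \emph{gauge trivial} if there is a degree $0$ map of $\Sy$-modules $g:\cC\to\cP$, equal to the identity in arity $1$, such that
\begin{equation}\label{eq:gauge}
\partial g+\gamma_\cP(\alpha\circ g)\Delta_\cC=0\ .
\end{equation}
\end{definition}

By the description of the gauge action in \cite{DSV}, this says that $\alpha$ is gauge equivalent to $0$ in the convolution Lie algebra of $\cC$ and $\cP$.

\begin{theorem}\label{thm:strict}
Let $\alpha:\cC\to\cP$, $\beta:\cC'\to\cP$ and $\tau:\cC\to\cP'$ be any twisting morphisms. The strict bifunctor $\hom^\alpha$ extends to a functor
\[
T:(\infty_\tau\text{-}\cC\cog)^\op\times\infty_\beta\text{-}\cP\alg\longrightarrow\Lalg
\]
if and only if $\alpha$ is gauge trivial.
\end{theorem}

\begin{proof}
Suppose that $g$ satisfies \eqref{eq:gauge}. Let $A^0$ be the complex $A$ with the trivial structure. By \eqref{eq:gauge}, the map $\gamma_A(g\circ1):\cC(A)\to A$ lies in $\Tw_\alpha(\B_\alpha A^0,A)$. It is thus an $\infty_\alpha$-morphism $A^0\ito A$ with linear part the identity, natural for strict morphisms. Applying $\hom_r$ gives an isomorphism $\Gamma:\hom^\alpha(D,A^0)\ito\hom^\alpha(D,A)$, natural for strict morphisms in both arguments. Its source is a trivial $\Linf$-algebra. Hence
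\[
T(\varphi,\psi)\coloneqq\Gamma\,\hom(\varphi_1,\psi_1)\,\Gamma^{-1}
\]
is a functor, and it extends $\hom^\alpha$.

Conversely, let $T$ be given. We use the notation of Section \ref{subsect:test}. For a linear map $x:U\to V$ of finite dimensional vector spaces, write
\[
T(\varphi_U,\psi_V)(tx)=\sum_{n\geq1}t^nz_n(x)\ ,\qquad z_n(x):D_U\longrightarrow A_V\ .
\]
Then $z_n(x)$ is homogeneous of degree $n$ in $x$. Since $T$ is a functor extending $\hom^\alpha$, and $\varphi_U,\psi_V$ are natural,
\[
z_n(axb)=A_a\,z_n(x)\,D_b
\]
for all linear maps $a:V\to V'$ and $b:U'\to U$. Taking for $a$ and $b$ multiples of the identity, we see that $z_n(x)$ vanishes outside weight $n$ and takes values in weight $n$. The same argument applies to $T(1,\psi_V)$ and $T(\varphi_U,1)$.

Now take $U=V$ and $x=\id$. As $V$ is concentrated in weight $1$, the elements $T(1,\psi_V)(t\,\id)$ and $T(\varphi_V,1)(t\,\id)$ are linear in $t$ and involve weight $1$ only. By \eqref{eq:triangle}, both are equal to $te$. Thus
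\[
T(1,\psi_V)(t\,\id)=T(1,j)(te)\qquad\text{and}\qquad T(\varphi_V,1)(t\,\id)=T(q,1)(te)\ .
\]
On the right, $te$ is a formal Maurer--Cartan element of $\hom^\alpha(V,\cP(V))$ and of $\hom^\alpha(\cC(V),V)$ respectively. Computing $z=T(\varphi_V,\psi_V)(t\,\id)$ in the two possible orders gives
\[
z=T(1,j)\,T(\varphi_V,1)(te)=T(q,1)\,T(1,\psi_V)(te)\ .
\]
The morphisms $T(1,j)$ and $T(q,1)$ are composition with $j$ and with $q$. So $z$ takes values in the image of $j$ and factors through $q$. That is, $z=jwq$ for a unique series $w=\sum t^nw_n$ of maps $\cC(V)\to\cP(V)$. Since $\hom^\alpha(q,j)$ is an injective strict morphism, $w$ is a formal Maurer--Cartan element.

Each $w_n$ is concentrated in weight $n$. It is natural in $V$, because $A_az_n(\id)=z_n(a)=z_n(\id)D_a$. A natural transformation of Schur functors comes from a unique map of $\Sy$-modules, so the $w_n$ are induced by a map $g:\cC\to\cP$. By \eqref{eq:triangle}, $g$ is the identity in arity $1$. The Maurer--Cartan equation for $w$, for all $V$, is \eqref{eq:gauge}.
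\end{proof}

\subsection{The dual case}

The proof applies to tensor products, with the weight-wise duals of Section \ref{subsect:dualtest} in place of $D_V$ and $\cC(V)$. Indeed, the tensor products that occur are subalgebras of the corresponding convolution algebras, and the same scaling argument places each $z_n$ in weight $n$ in both factors. In the other direction, one uses $\otimes_r$ to define $\Gamma$.

\begin{corollary}\label{cor:strict}
Let $\Psi:\cQ\to\cP$ be as in Corollary \ref{cor:tensor}. If $\otimes^\Psi$ extends to a strict bifunctor on $\infty_\beta\text{-}\cP\alg\times\infty\text{-}\cQ^!_\infty\alg$ for some $\beta$, then $\Psi$ is zero on homology in all arities $n\geq2$. If the differentials of $\cP$ and $\cQ$ vanish, such an extension exists if and only if $\Psi(n)=0$ for all $n\geq2$.
\end{corollary}

\begin{proof}
Let $\mu\in\cQ(n)$ be a cycle, $n\geq2$. Evaluate \eqref{eq:gauge} for $\alpha=\Psi\pi$ on the primitive cycle $s\mu\in\B\cQ$. This gives $\Psi(\mu)=\pm d\,g(s\mu)$. Conversely, if $\Psi$ vanishes in arities $n\geq2$, then all brackets vanish and $\psi_1\otimes\varphi_1$ is an extension.
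\end{proof}

\section{Non-vanishing of the higher homotopies}\label{sect:higher}

The previous section shows that the homotopies of a coherent extension cannot all be constant. One could still hope that they become degenerate above some dimension. We rule this out by means of an action of a free abelian group whose only invariant lies in a prescribed dimension.

\subsection{An obstruction in each dimension}

For a coherent functor $X$, integration over the cube gives maps of degree $k$
\[
m_k(f_k,\ldots,f_0)\coloneqq\int_{[0,1]^k}X(f_k,t_k,\ldots,t_1,f_0)\ :\ \B X(a_0)\longrightarrow\B X(a_{k+1})\ .
\]
By Stokes' formula, they are the components of an $\Ainf$-functor to chain complexes.

\begin{theorem}\label{thm:higher}
Let $\cP$ be a binary Koszul operad concentrated in degree $0$, and let $\alpha:\cC\to\cP$ be any twisting morphism. Let $X$ be a coherent functor on $\mathsf{D}\times\infty_\kappa\text{-}\cP\alg$ which extends $\hom_\ell$. If $k\geq1$ and $\cP(k+1)\neq0$, then $m_k\neq0$.
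\end{theorem}

\begin{proof}
Fix $0\neq\mu\in\cP(k+1)$ and put $N=2(k+1)^2$.

\medskip

\emph{Step 1: a group action.} Let $D$ be the trivial coalgebra with zero differential and with basis $y_0,\ldots,y_k$ of degree $-N^2$ and $z$ of degree $-(k+1)N^2$. Let $g_0$ be the automorphism of $\Omega_\alpha D=\cP(D)$ which fixes the $y_i$ and sends $z$ to $z+\mu(y_0,\ldots,y_k)$.

Take the free $\cP$-algebra on generators $a_0,\ldots,a_k$ of degree $N$, and divide by the monomials with a repeated letter. The quotient is $W=\bigoplus_SW_S$, where $S\neq\emptyset$ is the set of letters used. Let $\Lambda_e$ be the exterior algebra on $e_1,\ldots,e_k$ of degree $1$, and $\Lambda_\theta$ the one on $\theta_1,\ldots,\theta_k$ of degree $-1$. Put
\[
A\coloneqq\bigoplus_S\Lambda_e^{|S|-1}\otimes W_S\ ,
\]
with the \emph{trivial} $\cP$-algebra structure and zero differential.

The element $\omega=\sum_i\theta_ie_i$ is central of degree $0$. Let each operation of arity $n$ act as $\omega^{n-1}$ times its action on $\Lambda_\theta\otimes\Lambda_e\otimes W$. This makes the subspace $\Lambda_\theta\otimes A$ into a $\Lambda_\theta$-linear $\cP$-algebra $A_\omega$ with zero differential. In $A_\omega$, the value of $\mu$ on $a_0,\ldots,a_k$ is
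\begin{equation}\label{eq:nonzero}
\omega^k\otimes\mu(a_0,\ldots,a_k)=k!\,(\theta_1e_1)\cdots(\theta_ke_k)\otimes\mu(a_0,\ldots,a_k)\neq0\ .
\end{equation}
Since $\kappa$ is concentrated in arity $2$, the differential of the $\Lambda_\theta$-linear bar construction of $A_\omega$ has the form $\sum_i\theta_i\delta_i$. Here the $\delta_i$ are coderivations of $\B_\kappa A=\cP^{\ash}(A)$ of degree $0$ which lower the number of tensor factors. They commute, because the differential squares to zero. So $g_i=\exp\delta_i$, for $1\leq i\leq k$, are commuting $\infty_\kappa$-automorphisms of $A$ with linear part the identity. Together with $g_0$, they define an action of $G=\mathbb{Z}^{k+1}$ on the object $(D,A)$.

\medskip

\emph{Step 2: a gap in the degrees.} The complex $M=\B\hom^\alpha(D,A)$ is the reduced symmetric algebra on $A\otimes D^\vee$, with zero differential. Let
\[
w=(a_0\otimes y_0^\vee)\cdots(a_k\otimes y_k^\vee)\in M\ ,\qquad\text{of degree}\quad n_0=(k+1)(N^2+N)\ .
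\]
We claim that $M_{n_0+l}=0$ for $0<l<k$. Consider a monomial with $r$ factors, containing $n$ letters $a_i$ and $m$ letters $y_i^\vee$, where $z^\vee$ counts as $k+1$ letters. Its degree is $mN^2+nN+(n-r)$, and $r\leq n\leq(k+1)r\leq(k+1)m$. If this degree is $n_0+l$, then $m\leq k+1$, and so $n<N$. Comparing digits in base $N$ gives $m=n=k+1$ and $l=n-r$. But $m=k+1$ forces $r=1$ or $r=k+1$. This proves the claim.

\medskip

\emph{Step 3: if $m_k=0$, then $w$ extends to a cocycle.} The group $G$ acts strictly on $M'=\B F(D,A)=\B\hom^\alpha(D,LA)$. The inclusion $i$ identifies $M$ with a subcomplex of $M'$, and $c_A$ induces a quasi-isomorphism $M'\to M$ retracting onto it. For $i\geq1$, the element $g_i$ fixes $M$, because $Lg_i$ fixes $A$. The element $g_0$ commutes with the retraction, and it acts trivially on $M$ because $A$ is trivial. So $G$ acts trivially on the homology of $M'$.

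Restrict the coherent functor $X^+$ of Lemma \ref{lem:compare} to $G\times[1]$. For $f_1,\ldots,f_n\in G$, insert the arrow $0\to1$ at each of the $n+1$ places of the string, integrate, and take the alternating sum. This gives maps $u_n(f_n,\ldots,f_1):M\to M'$ of degree $n$, with $u_0=X(1,\nu_A)$. They form an $\Ainf$-morphism from the $\Ainf$-module $M$ to the strict module $M'$:
\begin{align*}
\partial u_{n+1}(f_n,\ldots,f_0)={}&\pm f_n\,u_n(f_{n-1},\ldots,f_0)+\sum_{l=1}^n\pm u_n(\ldots,f_lf_{l-1},\ldots)\\
&+\sum_{l=0}^n\pm u_{n-l}(f_n,\ldots,f_{l+1})\,m_l(f_l,\ldots,f_0)\ .
\end{align*}
By Lemma \ref{lem:compare}, $u_0$ induces the same isomorphism on homology as the inclusion $M\subset M'$. The case $n=0$ then shows that $m_0(f)=1$ for all $f\in G$. By Step 2, $m_l(\ldots)w=0$ for $0<l<k$.

Assume, for a contradiction, that $m_k=0$. Evaluate the equation above on $w$, for $0\leq n\leq k$. It says that the boundary of the group cochain $u_{n+1}(-)w$ is, up to sign, the group coboundary of $u_n(-)w$. Adjoin a further variable $\theta_0$ of degree $-1$ to $\Lambda_\theta$. Antisymmetrizing over the generators $g_0,\ldots,g_k$ maps group cochains to the Koszul complex of $G$, which has no terms of order greater than $k+1$ in the $\theta_i$. We thus obtain a cycle
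\[
u\in\Big(\Lambda(\theta_0,\ldots,\theta_k)\otimes M'\ ,\ d+\sum_{i=0}^k\theta_i(g_i-1)\Big)
\]
of degree $n_0$, whose constant term $u_0w$ is homologous to $w$. Write $u=u'+\theta_0u''$ with $u',u''\in\Lambda_\theta\otimes M'$, and put $d'=d+\sum_{i\geq1}\theta_i(g_i-1)$. The cycle condition gives
\begin{equation}\label{eq:cycle}
(g_0-1)u'=d'u''\ .
\end{equation}

\medskip

\emph{Step 4: the contradiction.} The complex $LA$ is graded by the multiplicities of the letters $a_i$, compatibly with the action of $g_1,\ldots,g_k$. Define $\ev_z,\ev_\mu:M'\to LA$ by applying \eqref{eq:ev}, evaluating at $z$ and at $\mu(y_0,\ldots,y_k)$ respectively, and projecting onto the part where each letter occurs once. These are chain maps commuting with $g_1,\ldots,g_k$, and $\ev_z(g_0-1)=\ev_\mu$. So \eqref{eq:cycle} gives $\ev_\mu(u')=d'\ev_z(u'')$.

The map $\ev$ is the transpose of a morphism of algebras. Hence $\ev_\mu(w)=\mu(a_0,\ldots,a_k)$, and every value of $\ev_\mu$ is a combination of elements $\mu(x_0,\ldots,x_k)$ with $x_l\in LA$. As each letter occurs once, each $x_l$ is a multiple of a single letter. Therefore $\ev_\mu$ vanishes outside $M'_{n_0}$, and in particular it vanishes on boundaries. It follows that $\ev_\mu(u')=\mu(a_0,\ldots,a_k)$. So this element of $LA$ is a boundary in $(\Lambda_\theta\otimes LA,d')$.

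Extend $\delta_i$ to a derivation of $LA$. It is locally nilpotent, and $g_i-1=\delta_i\upsilon_i$, where the maps $\upsilon_i=\sum_{n\geq0}\delta_i^n/(n+1)!$ are commuting automorphisms of the complex $LA$. Multiplying the coefficient of each monomial $\prod_{i\in S}\theta_i$ by $\prod_{i\in S}\upsilon_i^{-1}$ gives an isomorphism
\[
(\Lambda_\theta\otimes LA,d')\cong\Big(\Lambda_\theta\otimes LA\ ,\ d+\sum_i\theta_i\delta_i\Big)
\]
which fixes $1\otimes LA$. The right-hand side is the $\Lambda_\theta$-linear rectification of $A_\omega$. Its counit is a chain map to a complex with zero differential, so it kills boundaries. But it sends $\mu(a_0,\ldots,a_k)$ to the non-zero element \eqref{eq:nonzero}. This is a contradiction.
\end{proof}

\subsection{The dual case}

The coalgebra $D$ above is finite dimensional, so $\hom^\alpha(D,-)=-\otimes^\alpha D^\vee$. In the notation of Section \ref{subsect:dual}, the automorphism $g_0$ comes from an $\infty_{\tau^\vee}$-automorphism of $D^\vee$ as soon as $\mu$ is the image under $v$ of a cycle of $\cP'$. Under this condition the proof applies unchanged to coherent extensions of $\otimes_\ell$. In particular, let $\cP$ be as in the theorem, with its Koszul resolution. Then $m_k\neq0$ for every coherent extension of $\otimes^\Psi$, provided that $\Psi$ is non-zero on the homology of $\cQ(k+1)$.

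\begin{corollary}\label{cor:allk}
Let $\cP$ be a finitely generated binary Koszul operad concentrated in degree $0$, with $\cP(2)\neq0$. For $\alpha=\tau=\kappa$, every coherent functor extending both $\otimes_\ell$ and $\otimes_r$ has $m_k\neq0$ for all $k\geq1$.
\end{corollary}

\begin{proof}
Up to suspension, the second factor is a $\cP^!$-algebra, and the situation is symmetric in $\cP$ and $\cP^!$. So it suffices to show that $\cP(k+1)$ and $\cP^!(k+1)$ cannot both vanish. If they did, both operads would vanish in all higher arities, being generated in arity $2$. Their generating series would then be polynomials of degree at least $2$. This contradicts the identity $f_{\cP^!}(-f_\cP(-x))=x$ for Koszul operads \cite{GK}.
\end{proof}

\section{Examples}\label{sect:ex}

We conclude by applying the results to some standard operads.

\subsection{Commutative, Lie and associative algebras}

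Let $\Psi$ be the identity of $\mathit{Com}$, $\mathit{Lie}$ or $\mathit{Ass}$, or one of the canonical morphisms $\mathit{Lie}\to\mathit{Ass}$ and $\mathit{Ass}\to\mathit{Com}$. These are the five symmetric examples of \cite{RN}. Each of them is non-zero in every positive arity. So the tensor product is a coherent bifunctor, no strict bifunctor extends it, and every coherent extension has non-zero homotopies in all dimensions. For instance, this applies to the tensor product of an $\Linf$-algebra and a homotopy commutative algebra.

\subsection{Quadratic operads which are not Koszul}

Let $\cP$ be such an operad, for example the operad of anti-associative algebras \cite{MR}. By Theorem \ref{thm:koszul}, the functors $\hom^\kappa_\ell$ and $\hom^\kappa_r$ do not commute up to homotopy. Nevertheless, Theorem \ref{thm:main}(1) with $\beta=\pi$ extends $\hom_\ell^\kappa$ to a coherent bifunctor. Coherence is thus restored by using $\infty_\pi$-morphisms of algebras in place of $\infty_\kappa$-morphisms.

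\subsection{The non-symmetric case}

For non-symmetric operads, replace $\Linf$ by $\Ainf$ and take the coalgebras $E$ to be coassociative. All results then hold with the same proofs. In Sections \ref{sect:koszul} and \ref{sect:strict} it is enough to take $V=\K$, since a weight-preserving map $\cC(\K)\to\cP(\K)$ is the same as a map of collections $\cC\to\cP$.

In particular, take $\cP=\mathit{As}$ and $\alpha=\kappa$. Then $\alpha$ is not gauge trivial, since \eqref{eq:gauge} in arity $2$ would give $\kappa=0$. So the tensor product of dg associative algebras and of their morphisms has no extension to $\Ainf$-morphisms that is strictly compatible with composition. In characteristic $0$, this removes from the result of \cite{LAM} the assumption that the extension is given by a universal formula.

\end{document}
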